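\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\inv}{{\rm inv}}
\newcommand{\id}{{\rm id}}
\newcommand{\zed}{{\mathbb Z}}
\newcommand{\que}{{\mathbb Q}}
\newcommand{\A}{{\mathcal A}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\centerline{\bf Decompositions of Specht modules labelled by thick hooks}

\bigskip

\centerline{Claude. Autonomous unpublished manuscript}

\section*{Abstract}

For the Hecke algebra at $q=-1$ we show that the Specht module $\Sp((k+2u)^k,k^{2v})$ has an indecomposable summand $\Sp((k+2u+2v)^k)$ whenever an explicit integer is non-zero in the base field. For $v=1$ the complement is indecomposable too. This gives decomposable Specht modules in characteristic $0$ which are not semisimple. In characteristic $2$ we prove that the Specht modules labelled by rectangles, and by $((k+2u)^k,k^2)$ with $k\geq2$, are indecomposable.

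\section{Introduction}

Let $K$ be a field and let $H(n)$ be the Hecke algebra over $K$ of the symmetric group $\Sigma_n$, with parameter $q$. By work of James, \cite[13.17]{James}, and of Dipper and James, \cite{DJ2}, a Specht module $\Sp(\lambda)$ can decompose only if $q=-1$. We take $q=-1$ throughout. In characteristic $2$ we are then dealing with the group algebra $K\Sigma_n$.

The decomposable Specht modules labelled by hooks were determined by Murphy, \cite{Murphy}, and Speyer, \cite{Speyer}. Further families were found by Dodge and Fayers, \cite{DF}, and by Donkin and Geranios, \cite{DG}. All their labels are $2$-separated: they arise from a staircase by adding horizontal dominoes at one end and vertical dominoes at the other. Dodge and Fayers asked whether this is necessary in characteristic $2$. In characteristic $0$, Bessenrodt, Bowman and Sutton showed that $2$-separated partitions label semisimple modules, \cite{BBS}. They also found decomposable modules whose labels are not $2$-separated, in particular among the inflations $((k+2)^k,k^2)$ of $(3,1^2)$. In the opposite direction, Geranios and Higgins gave a family with one dimensional endomorphism algebra, \cite{GH}, and Hemmer proved that in characteristic $2$ only hooks can have a trivial summand, \cite{Hemmer}.

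Here we study the {\it thick hooks}
$$\lambda=((k+2u)^k,k^{2v}),\qquad k\geq1,\quad u,v\geq0.$$
These are hooks for $k=1$, and they are the inflations above for $u=v=1$. They are not $2$-separated if $k\geq2$ and $u,v\geq1$. Let $\mu$ be the rectangle $((k+2u+2v)^k)$. We construct, over $\zed$, homomorphisms $\Sp(\mu)\to\Sp(\lambda)\to\Sp(\mu)$ whose composite is multiplication by
$$C=\prod_{i=1}^k\prod_{j=1}^v(u+i+j-1).$$
So $\Sp(\mu)$ splits off whenever $C\neq0$ in $K$ (Theorem \ref{main}). We also prove that a Specht module labelled by any rectangle is indecomposable over every field. For $v=1$ and $u\geq1$ we show that $\Sp(\lambda)$ has exactly two indecomposable summands if $C\neq0$ in $K$, and that it is indecomposable if $k\geq2$ and $K$ has characteristic $2$ (Theorem \ref{second}). Thus the partitions $((k+2)^k,k^2)$ do not answer the question of Dodge and Fayers for symmetric groups.

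Our homomorphisms come from powers of the classical determinant, by way of the quantum Frobenius morphism, and $C$ comes from Cayley's identity. For indecomposability we attach to each endomorphism a matrix and read a degree from it. The use of the grading to obstruct a splitting is taken from \cite{Hemmer}. Endomorphisms are described by matrices in \cite{GH}, and leading terms of graded homomorphisms are used in \cite{FS}.

\begin{remark}
We do not obtain a criterion for decomposability valid for all partitions. The question of Dodge and Fayers in characteristic $2$ is not settled here.
\end{remark}

\section{Preliminaries}

\subsection{Permutation modules}

We refer to \cite{DJ1} and \cite{Mathas} for this subsection and the next. The ground ring is $\zed$ or a field. The generators $T_r$ of $H(n)$ satisfy $(T_r+1)^2=0$, and $s_r$ is the transposition $(r,r+1)$.

For a composition $\alpha$ of $n$, the permutation module $M(\alpha)$ has as a basis the words $w=w_1\ldots w_n$ having $\alpha_i$ letters equal to $i$. The action is
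$$T_rw=\begin{cases}s_rw,& w_r<w_{r+1};\\ -w,& w_r=w_{r+1};\\ -s_rw-2w,& w_r>w_{r+1}.\end{cases}$$
The module is generated by the weakly increasing word $w_\alpha$. We extend concatenation of words bilinearly. There is a symmetric form on $M(\alpha)$ for which the words are orthogonal and $(w,w)=(-1)^{\inv(w)}$, where $\inv(w)$ is the number of inversions. Each $T_r$ is self-adjoint.

Let $A=(a_{ij})$ be a matrix of non-negative integers with row sums $\alpha$ and column sums $\beta$. We have the homomorphism $[A]:M(\beta)\to M(\alpha)$ taking $w_\beta$ to the sum of all words which have, for all $i,j$, exactly $a_{ij}$ letters $i$ in the positions where $w_\beta$ has the letter $j$. These maps form a basis of $\Hom_{H(n)}(M(\beta),M(\alpha))$. The adjoint $[A]^*$ is given by the transpose matrix.

\subsection{Specht modules}

For a partition $\lambda$, with transpose $\lambda'$, let $F_\lambda$ be the matrix with entry $1$ on the diagram of $\lambda$ and $0$ elsewhere. Since $q=-1$, the Dipper--James Specht module $\Sp(\lambda)$ is the image of
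$$\theta_\lambda=[F_\lambda]:M(\lambda')\to M(\lambda).$$
It is generated by $z_\lambda=\theta_\lambda(w_{\lambda'})$. We have $\theta_\lambda^*=\theta_{\lambda'}$. Hence, over a field,
$$\langle\theta_\lambda x,\theta_{\lambda'}y\rangle=(\theta_\lambda x,y)=(x,\theta_{\lambda'}y)$$
defines a perfect pairing of $\Sp(\lambda)$ with $\Sp(\lambda')$, for which the $T_r$ are self-adjoint.

For a standard $\lambda$-tableau $t$ let $w_t$ be the word whose $r$th letter is the column containing $r$. The elements $\theta_\lambda(w_t)$ form a basis of $\Sp(\lambda)$. Over $\zed$ the lattice $\Sp(\lambda)$ is pure in $M(\lambda)$, and it specialises to the Specht module over each field. We write $t_\lambda$ (resp.\ $t^\lambda$) for the tableau filled in order down columns (resp.\ along rows). If $d\in\Sigma_n$ and $dt_\lambda$ is column standard but not standard, then by straightening $T_dz_\lambda$ is a combination of the $T_{d'}z_\lambda$ with $d'<d$ in the Bruhat order.

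By \cite[Theorem 7.5]{DJ1}, $\Sp(\lambda)$ is the intersection of the kernels on $M(\lambda)$ of the raising maps $E_i^{(t)}$, $i,t\geq1$, which change $t$ letters $i+1$ into $i$. We have, see \cite[Section 3]{BLM} or \cite{Lyle},
\begin{equation}\label{raise}
E_i^{(t)}[A]=\sum(-1)^{\sum_{j<j'}t_ja_{ij'}}\prod_j\binom{a_{ij}+t_j}{t_j}_{-1}[A'].
\end{equation}
The sum is over all $(t_j)$ with $0\leq t_j\leq a_{i+1,j}$ and $\sum t_j=t$. The matrix $A'$ is obtained by moving $t_j$ from position $(i+1,j)$ to $(i,j)$, and the Gaussian coefficients are evaluated at $-1$.

\subsection{The coordinate algebra}

Let $\A$ be the algebra with generators $c_{ij}$ and relations
\begin{align*}
c_{ij}c_{i'j}&=c_{i'j}c_{ij},\\
c_{ij'}c_{i'j}&=-c_{i'j}c_{ij'}&&(i\leq i',\ j<j'),\\
c_{i'j'}c_{ij}&=c_{ij}c_{i'j'}-2c_{i'j}c_{ij'}&&(i<i',\ j<j').
\end{align*}
This is the algebra of \cite{DD}, \cite{Donkin} at $q=-1$, with the indices transposed. It has a basis of monomials $c^A=\prod c_{ij}^{a_{ij}}$, with factors taken column by column. Taking them row by row changes only the sign. The squares $c_{ij}^2$ are central.

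For words $w',w$ put $c_{w'w}=c_{w'_1w_1}\cdots c_{w'_nw_n}$. A homomorphism $\phi$ between permutation modules is identified with a linear form on $\A$ by
$$\phi(w)=\sum_{w'}\phi(c_{w'w})\,w'.$$
The $[A]$ are then dual to the $c^A$.

For a set $S=\{j_1<\cdots<j_k\}$ we have the minor
$$D_S=\sum_{\sigma\in\Sigma_k}\sgn(\sigma)\,c_{\sigma(1)j_1}\cdots c_{\sigma(k)j_k}.$$
The Frobenius twist of the classical determinant module is the square of the quantum determinant module, \cite[Section 3.2]{Donkin}. That is,
\begin{equation}\label{detsquare}
D_S^2=\det(c_{ij}^2)_{1\leq i\leq k,\ j\in S}.
\end{equation}

\subsection{The grading}\label{grading}

We now work over $K$. The residue of the node $(i,j)$ is $j-i$ modulo $2$. By \cite{BK}, $H(n)$ is graded. It has idempotents $e({\bf i})$, ${\bf i}\in(\zed/2\zed)^n$, projecting onto the generalised eigenspaces of the Jucys--Murphy elements. It also has elements $\psi_d$, $d\in\Sigma_n$, such that $\psi_de({\bf i})=e(d{\bf i})\psi_d$ is homogeneous. Each inversion of $d$ contributes $-2$ to the degree if the two residues agree, and $2$ otherwise. The formulas defining $\psi_d$ give
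\begin{equation}\label{triangular}
\psi_de({\bf i})=\sum_{d'\leq d}T_{d'}p_{d'}e({\bf i}),
\end{equation}
where the $p_{d'}$ are polynomials in the Jucys--Murphy elements and $p_d$ does not vanish at the eigenvalues given by ${\bf i}$.

The module $\Sp(\lambda)\cong M(\lambda')/\Sp(\lambda')^\perp$ is the cell module labelled by $\lambda'$, with its standard generator $z_\lambda$. Thus $z_\lambda$ is an eigenvector for the Jucys--Murphy elements, with the residue sequence ${\bf i}_\lambda$ of $t_\lambda$. By \cite{BKW}, $\Sp(\lambda)$ is a graded module with homogeneous basis $\psi_dz_\lambda$, for $dt_\lambda$ standard.

Let $\chi$ be the linear form on $\Sp(\lambda)$ which takes the coefficient of $w_\lambda$. It is given by pairing with $z_{\lambda'}$, so it is also an eigenvector, with the residue sequence ${\bf i}^\lambda$ of $t^\lambda$. By (\ref{triangular}) it vanishes on all the above basis elements except the one with $dt_\lambda=t^\lambda$. Hence $\chi$ is homogeneous.

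\section{Some homomorphisms between Specht modules}

In this section and the next we work over $\que$ unless otherwise stated. Let $\nu$ be a partition. Let $P=\sum_Bp_Bx^B$ be a polynomial in commuting variables $x_{ij}$ indexed by the nodes of $\nu$, homogeneous in each row and in each column. We put $B!=\prod b_{ij}!$ and $|B|=\sum b_{ij}$, and define
$$\Theta(\nu,P)=\sum_Bp_B\,B!\,[F_\nu+2B].$$
Since squares are central, we have for all $a\in\A$
\begin{equation}\label{symbol}
\Theta(\nu,P)(a\,c^{2B})=\begin{cases}p_B\,B!\,\theta_\nu(a),&\hbox{if }|B|=\deg P;\\0,&\hbox{if }|B|>\deg P.\end{cases}
\end{equation}

\begin{lemma}\label{frob}
Put $\partial_i=\sum_jx_{ij}\,\partial/\partial x_{i+1,j}$. Then $E_i^{(t)}\Theta(\nu,P)=0$ for $t$ odd, and $E_i^{(2s)}\Theta(\nu,P)=\Theta(\nu,\partial_i^sP/s!)$.
\end{lemma}

\begin{proof}
We apply (\ref{raise}) to $A=F_\nu+2B$. If $t_j>0$ then $(i+1,j)$ is a node of $\nu$. So is $(i,j)$, and therefore $a_{ij}=2b_{ij}+1$. The Gaussian coefficient is then $0$ if $t_j$ is odd and $\binom{b_{ij}+s_j}{s_j}$ if $t_j=2s_j$. When all the $t_j$ are even the sign is positive. What remains is the formula for the action of $\partial_i^s/s!$ on $x^B/B!$.
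\end{proof}

We write $\Delta_k=\det(x_{ij})_{1\leq i,j\leq k}$. It is killed by all the $\partial_i$.

\begin{proposition}\label{homs}
Let $\nu$ and $\gamma$ be partitions such that $\nu_k\geq k$ whenever $\gamma_k>0$, and put $P=\prod_k\Delta_k^{\gamma_k-\gamma_{k+1}}$. Then $\Theta(\nu,P)$ is the composite of $\theta_{(\nu'+2\gamma)'}$ with a non-zero homomorphism
$$\Sp((\nu'+2\gamma)')\to\Sp(\nu+2\gamma),$$
which is defined over $\zed$.
\end{proposition}

\begin{proof}
By Lemma \ref{frob} the image of $\Theta(\nu,P)$ lies in $\Sp(\nu+2\gamma)$. Likewise the image of its adjoint $\Theta(\nu',P)$ lies in $\Sp(\nu'+2\gamma)$. So $\Theta(\nu,P)$ vanishes on $\Sp(\nu'+2\gamma)^\perp=\ker\theta_{(\nu'+2\gamma)'}$. Its coefficients are integers, and Specht lattices are pure.
\end{proof}

For the rest of this section and the next we fix $k\geq1$ and $u,v\geq0$, and we take $\lambda$, $\mu$ and $C$ as in the Introduction. We shall use the maps
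\begin{align*}
\xi&=\Theta((k^{k+2v}),\Delta_k^u):M(\mu)\to\Sp(\lambda),\\
\eta&=\Theta((k^{k+2u}),\Delta_k^v):M(\mu)\to\Sp(\lambda'),\\
\omega&=\Theta((k^k),\Delta_k^{u+v}):M(\mu)\to\Sp(\mu).
\end{align*}
Proposition \ref{homs} gives $g:\Sp(\lambda)\to\Sp(\mu)$, defined over $\zed$, with $g\theta_\lambda=\eta^*$. Thus $(gX,w)=\langle X,\eta(w)\rangle$.

We also need $\kappa=[Z]:M(\mu)\to M(\lambda)$, where $Z$ consists of $k+2u$ times the $k\times k$ identity matrix, followed by $2v$ rows of ones.

\begin{lemma}\label{kappa}
(i) Let $\phi:M(\beta)\to M(\mu)$ be a homomorphism. Let $A$ have row sums $\lambda$ and column sums $\beta$, and let $A_0$ consist of its first $k$ rows. If the other rows are the characteristic vectors of sets $S_1,\ldots,S_{2v}$ then
$$(\kappa\phi)(c^A)=\pm\phi(c^{A_0}D_{S_1}\cdots D_{S_{2v}}),$$
with sign depending only on $A$ modulo $2$. Otherwise $(\kappa\phi)(c^A)=0$.

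(ii) We have $\kappa\omega=\pm C\xi$.
\end{lemma}

\begin{proof}
(i) Up to sign, $c^A$ is $c^{A_0}$ followed by the remaining rows in order. Write this monomial as $c_{w''w}$. We have $(\kappa\phi)(c_{w''w})=\sum_{w'}\kappa(c_{w''w'})\phi(c_{w'w})$. Now $\kappa(c_{w''w'})$ vanishes unless $w'$ agrees with $w''$ in the positions belonging to $A_0$ and restricts to a permutation of $1,\ldots,k$ on each later row. In that case it is, up to a fixed sign, the product of the signs of these permutations. Summing over the permutations for one row gives a minor if the entries of the row are $0$ or $1$. Otherwise it gives $0$, since generators in the same column commute.

(ii) By (i) and (\ref{detsquare}), $(\kappa\omega)(c^A)$ vanishes unless the last $2v$ rows of $A$ consist of ones, and then it is $\p\omega(c^{A_0}\det(c_{ij}^2)^v)$. This vanishes unless $A_0=F_{(k^k)}+2B$ for some $B$. In that case it is obtained by applying $\partial^B\Delta_k(\partial)^v$ to $\Delta_k^{u+v}$. Cayley's identity, see \cite{CSS}, states that
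$$\Delta_k(\partial)\,\Delta_k^s=s(s+1)\cdots(s+k-1)\,\Delta_k^{s-1}.$$
So the value is $\pm C\,\partial^B\Delta_k^u=\pm C\xi(c^A)$, with sign independent of $B$.
\end{proof}

\begin{corollary}\label{onto}
The image of $\omega$ is $\Sp(\mu)$. The map $\kappa$ restricts to a homomorphism $f:\Sp(\mu)\to\Sp(\lambda)$, defined over $\zed$.
\end{corollary}

\begin{proof}
Replacing $(u,v)$ by $(0,u+v)$ leaves $\omega$ unchanged and turns $\xi$ into $\theta_{\mu'}$. So, by Lemma \ref{kappa}(ii), the rank of $\omega$ is at least $\dim\Sp(\mu')=\dim\Sp(\mu)$. For the original $(u,v)$ the same lemma now gives $\kappa(\Sp(\mu))=\xi(M(\mu))\subseteq\Sp(\lambda)$. Integrality follows from purity.
\end{proof}

\section{A composition formula}

Our aim is to show that $g\xi=\pm\omega$. We fix a set $\Pi$ of disjoint pairs of positions $\{r,r+1\}$ and refer to a pair by its first element. For $J\subseteq\Pi$ we put
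$$N_J=\sum_{r\in J}(1+T_r)M,$$
where $M$ is the permutation module in question. This space is spanned by the elements $w+s_rw$ with $r\in J$ and $w_r\neq w_{r+1}$.

For $X\in M$ let $X|_J$ be the part of $X$ supported on words with $w_r=w_{r+1}$ for all $r\in J$. If $X$ is killed by all $1+T_r$, $r\in J$, then its coefficients are invariant under these $s_r$, and so
\begin{equation}\label{part}
X\equiv X|_J\pmod{N_J}.
\end{equation}

We let $U_J\subseteq\Sp(\lambda)$ be the image under $\theta_\lambda$ of the space of elements of $M(\lambda')$ killed by all $1+T_r$, $r\in J$. By adjointness, $U_J$ is orthogonal to $\Sp(\lambda')\cap N_J$. For a standard tableau $t$ let $D(t)$ be the set of $r\in\Pi$ such that $r+1$ lies in a lower row than $r$.

\begin{lemma}\label{descent}
We have $U_{\{r\}}\subseteq N_{\{r\}}$. There is a basis of $\Sp(\lambda)$ consisting of elements $b_t\in U_{D(t)}$, for $t$ standard, such that $\Sp(\lambda)\cap N_J$ is spanned by the $b_t$ with $D(t)\cap J\neq\emptyset$.
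\end{lemma}

\begin{proof}
The kernel of $1+T_r$ on $M(\lambda')$ is spanned by $N_{\{r\}}$ and the words $w$ with $w_r=w_{r+1}$. For such a word, $\theta_\lambda(w)$ is the specialisation of an element $T_dz_\lambda$ of the Specht module for generic $q$ on which $T_r$ acts as $-1$. That element involves no word with equal letters at $r,r+1$, since $T_r$ acts on these words as $q$. The first assertion now follows from (\ref{part}).

If $r\in D(t)$ then either $r$ and $r+1$ lie in one column, or $s_rt$ is standard and $r\notin D(s_rt)$. Let $b_t$ be the sum of the $\theta_\lambda(w_{t_1})$ over the tableaux $t_1$ obtained from $t$ by applying any set of transpositions of the second kind. Then $b_t\in U_{D(t)}$, and the $b_t$ form a basis by unitriangularity.

The $b_t$ with $D(t)\cap J\neq\emptyset$ lie in $N_J$. On the other hand $\Sp(\lambda)\cap N_J$ is orthogonal to the analogous basis elements $b_{t'}$ of $\Sp(\lambda')$ with $J\subseteq D(t')$. These $t'$ are the transposes of the $t$ with $D(t)\cap J=\emptyset$. A count of dimensions completes the proof.
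\end{proof}

Put $\rho=((2u)^k)$ and write $\Delta_k^u=\sum p_Bx^B$. Let $j_1\ldots j_{ku}$ be the word $1^u2^u\ldots k^u$. We define
$$\zeta=\sum_{i_1,\ldots,i_{ku}}p_B\,B!\;i_1i_1i_2i_2\ldots i_{ku}i_{ku}\ \in M(\rho),$$
where $B$ is determined by $x^B=\prod_tx_{i_tj_t}$.

\begin{lemma}\label{zeta}
We have $\zeta\in\Sp(\rho)+N_J$, where $J=\{1,3,\ldots,2ku-1\}$.
\end{lemma}

\begin{proof}
Define a bilinear map on words by $\{w',w\}=(-1)^{\inv(w')}c_{w'w}$. Since $\phi(\{w',w\})=(\phi(w),w')$ for every homomorphism $\phi$, we have $\{T_rw',w\}=\{w',T_rw\}$. Let $w^*=1122\ldots(ku)(ku)$. The map $\{-,w^*\}:M(\rho)\to\A$ has kernel $N_J$.

The image of $\Sp(\rho)$ under this map contains $\{z_\rho,w\}$ for every rearrangement $w$ of $w^*$. In particular it contains $D_{S_1}^2\cdots D_{S_u}^2$ for every partition of $\{1,\ldots,ku\}$ into $k$-element sets $S_1,\ldots,S_u$.

Now $\{\zeta,w^*\}$ is obtained from $\Delta_k^u$ by polarising each column completely and substituting $c_{it}^2$ for the variables. So it is a combination of products of $u$ minors of the matrix $(c_{it}^2)$ on disjoint sets of columns. The result follows from (\ref{detsquare}).
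\end{proof}

\begin{proposition}\label{composite}
We have $g\xi=\pm\omega$.
\end{proposition}

\begin{proof}
Let $w,w'\in M(\mu)$ be words which are both constant on each pair in $\Pi$. Put $X=\xi(w)$ and $Y=\eta(w')$, so that $(g\xi)(c_{w'w})=\pm\langle X,Y\rangle$. By (\ref{symbol}) and (\ref{part}) we have $X\in N_J$ if $|J|>ku$, and $Y\in N_J$ if $|J|>kv$. Lemma \ref{descent} therefore gives:

(a) every $b_t$ occurring in $X$ has $|D(t)|\geq|\Pi|-ku$;

(b) $\langle b_t,Y\rangle=0$ if $|D(t)|>kv$.

\smallskip

{\it Step 1.} If $|\Pi|>k(u+v)$ then $\langle X,Y\rangle=0$. A $k\times k$ matrix $A$ with row sums $\mu$ has total $k^2+2k(u+v)$. So if $A$ has an even entry then $c^A$ contains more than $k(u+v)$ squares, and $(g\xi)(c^A)=0$. Hence $g\xi=\Theta((k^k),P)$ for some $P$ of degree $u+v$ in each row. Since the image of $g\xi$ lies in $\Sp(\mu)$, Lemma \ref{frob} shows that all the $\partial_i$ kill $P$. Thus $P$ is an ${\rm SL}_k$-invariant, and so a multiple of $\Delta_k^{u+v}$.

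It remains to compare one coefficient. Put $s=u+v$, $w_0=1^k\ldots k^k$ and $w_0'=(12\ldots k)^k$. We take
$$w=w_0\,1^{2s}2^{2s}\ldots k^{2s},\qquad w'=w_0'\,k^{2s}\ldots2^{2s}1^{2s}.$$
We let $\Pi$ consist of the $ks$ consecutive pairs following $w_0$. They form $k$ blocks of $s$ pairs. We have $\omega(c_{w'w})=\pm(s!)^k$, so we must show that $\langle X,Y\rangle=\pm(s!)^k$.

\smallskip

{\it Step 2.} For $I\subseteq\Pi$ with $|I|=ku$ we define
$$p(I)=\langle X',Y\rangle,\quad\hbox{where }X'\in U_{\Pi\setminus I}\hbox{ and }X'\equiv X\pmod{N_I}.$$
By (a) we may take for $X'$ the sum of the terms of $X$ with $D(t)=\Pi\setminus I$. The difference of two choices lies in $N_I$ and in $N_{\{r\}}$ for all $r\notin I$. So it involves only $b_t$ with $|D(t)|>kv$. By (b), $p(I)$ is well defined and $\langle X,Y\rangle=\sum_Ip(I)$.

By (\ref{symbol}) we have $X|_I=0$, and so $p(I)=0$, unless $I$ contains exactly $u$ pairs from each block.

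Let $\sigma\in\Sigma_n$ permute the pairs in $\Pi$, preserving the order within each pair and fixing the other positions. Then $T_\sigma T_r=T_{\sigma(r)}T_\sigma$ for $r\in\Pi$. Hence $T_\sigma U_J=U_{\sigma J}$ and $T_\sigma N_J=N_{\sigma J}$. If $\sigma$ preserves each block then $T_\sigma X=X$ and $T_{\sigma^{-1}}Y=Y$, as $\sigma$ has even length. So $p(\sigma I)=p(I)$. We conclude that
$$\langle X,Y\rangle=\binom{s}{u}^kp(I),$$
where $I$ consists of the last $u$ pairs of each block.

\smallskip

{\it Step 3.} Let $\sigma$ move the pairs in $I$ to the end, preserving the order within $I$ and within $\Pi\setminus I$. Then $\sigma w=w_0w_1w_2$ and $\sigma w'=w_0'w_1'w_2'$, where
$$w_1=1^{2v}\ldots k^{2v},\qquad w_2=1^{2u}\ldots k^{2u},$$
and $w_1',w_2'$ are the reverses of these words. The blocks of $w$ increase and those of $w'$ decrease. So $T_\sigma w=\sigma w$ and $T_{\sigma^{-1}}(\sigma w')=w'$. We may therefore compute $p(I)$ after replacing $w,w',I$ by $\sigma w,\sigma w',\sigma I$, and we do so.

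Put $\nu=(k^{k+2v})$. By (\ref{symbol}), $X|_I$ is the concatenation $\theta_\nu(w_0w_1)\,\zeta$. By Lemma \ref{zeta} there is $y\in M(\rho')$ with $\theta_\rho(y)\equiv\zeta$ modulo $N_J$. Let $y^+$ be obtained from $y$ by adding $k$ to each letter. We have
\begin{align*}
\theta_\lambda(w_0w_1y^+)&=\theta_\nu(w_0w_1)\,\theta_\rho(y),\\
\eta^*(w_0w_1y^+)&=\Theta((k^k),\Delta_k^v)(w_0w_1)\,\theta_\rho(y).
\end{align*}
Indeed these hold by definition if $w_0w_1$ and $y$ are replaced by weakly increasing words, and both sides respect the action of the Hecke algebras of the two parts.

By the first equation we may take $X'=\theta_\lambda(w_0w_1y^+)$. Then $p(I)$ is, up to sign, the coefficient of $w_0'w_1'w_2'$ in the second. The first factor there contributes $\pm(v!)^k$. The word $w_2'$ is constant on pairs, so it has the same coefficient in $\theta_\rho(y)$ as in $\zeta$, namely $\pm(u!)^k$. Hence $\langle X,Y\rangle=\pm\binom{s}{u}^k(u!\,v!)^k=\pm(s!)^k$.
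\end{proof}

\section{Leading matrices and height functions}

We return to the field $K$. Let $\lambda$ be any partition, with $l$ rows and $m$ columns. For $0\neq\phi\in\End(\Sp(\lambda))$ write $\phi\theta_\lambda=\sum_A\phi_A[A]$.

\begin{definition}
The leading matrix of $\phi$ is the lexicographically largest $A$ with $\phi_A\neq0$, where matrices are read along successive rows.
\end{definition}

The dimension of a subspace of $\End(\Sp(\lambda))$ equals the number of different leading matrices of its non-zero elements.

For an $l\times m$ matrix $A$ we put
$$R_i(j)=a_{i1}+\cdots+a_{ij},\qquad C_j(i)=a_{1j}+\cdots+a_{ij},$$
$$\alpha(i,j)=(-1)^{i-1+R_i(j)},\qquad\beta(i,j)=(-1)^{j-1+C_j(i)}.$$
We call the cell $(i,j)$ {\it blocked} if $\alpha(i,j-1)\neq\beta(i-1,j)$, and we write $b(A)$ for the number of blocked cells.

\begin{proposition}\label{leading}
Let $A$ be the leading matrix of $\phi$.

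(i) $R_i(j)$ is weakly decreasing in $i$, and $C_j(i)$ is weakly decreasing in $j$.

(ii) $a_{ij}=0$ for every blocked cell.

(iii) There is a function $h$ on the points $(i,j)$, $0\leq i\leq l$, $0\leq j\leq m$, with $h(0,0)=0$ and
$$h(i,j)-h(i-1,j)=\alpha(i,j),\qquad h(i,j)-h(i,j-1)=\beta(i,j).$$
Its values on the boundary depend only on $\lambda$.

(iv) $\phi$ has a non-zero homogeneous component of degree $b(F_\lambda)-b(A)$.
\end{proposition}

\begin{proof}
Cut column $j$ of $t_\lambda$ into consecutive pieces of lengths $a_{1j},a_{2j},\ldots$, and cut row $i$ of $t^\lambda$ into pieces of lengths $a_{i1},a_{i2},\ldots$. Let $d=d_A$ be the permutation which takes each piece of $t_\lambda$, in order, to the corresponding piece of $t^\lambda$. The $d_B$ are the minimal double coset representatives, and $\chi(T_{d'}\phi(z_\lambda))=\pm\phi_B$ for all $d'$ in the double coset of $d_B$.

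If $d_B<d_A$ then every north-west partial sum of $B$ is at least that of $A$, so $B$ is lexicographically larger. Hence
\begin{equation}\label{minimal}
\chi(T_d\phi(z_\lambda))\neq0,\qquad\chi(T_{d'}\phi(z_\lambda))=0\ \hbox{ for }d'<d.
\end{equation}
By straightening for $z_\lambda$ and for $z_{\lambda'}$, both $dt_\lambda$ and $d^{-1}t^\lambda$ are standard. The first $\lambda_1+\cdots+\lambda_i$ entries of $dt_\lambda$ form a diagram with column lengths $C_j(i)$, and similarly for $d^{-1}t^\lambda$. This proves (i).

From (\ref{triangular}) and (\ref{minimal}) we get $\chi(\psi_d\phi(z_\lambda))\neq0$. So $d{\bf i}_\lambda={\bf i}^\lambda$. Comparing the first residues of the two pieces of length $a_{ij}$ gives (ii).

For (iii) we need $\alpha(i,j-1)+\beta(i,j)=\beta(i-1,j)+\alpha(i,j)$. This is clear if $a_{ij}$ is even. If $a_{ij}$ is odd then both sides vanish, by (ii). The boundary values are determined by the row and column sums.

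Since $\chi$ is homogeneous and the identity map has leading matrix $F_\lambda$, we see that $\phi$ has a non-zero component of degree $\delta(F_\lambda)-\delta(A)$, where $\delta(A)$ is the degree of $\psi_{d_A}e({\bf i}_\lambda)$. Put $\epsilon_{ij}=\alpha(i,j-1)=\beta(i-1,j)$ if $a_{ij}$ is odd, and $\epsilon_{ij}=0$ otherwise. This is the number of residues $0$ minus the number of residues $1$ in the corresponding piece. The pieces $(i,j')$ and $(i',j)$ cross when $i'<i$ and $j'<j$, and there are no other crossings. So
\begin{align*}
\delta(A)&=-2\sum_{i,j}\Big(\sum_{j'<j}\epsilon_{ij'}\Big)\Big(\sum_{i'<i}\epsilon_{i'j}\Big)\\
&=-\frac12\sum_{i,j}\big(\alpha(i,0)-\alpha(i,j-1)\big)\big(\beta(0,j)-\beta(i-1,j)\big).
\end{align*}
By (iii) the sums $\sum_i\alpha(i,j-1)$ and $\sum_j\beta(i-1,j)$ depend only on $\lambda$. Also $\sum_{i,j}\alpha(i,j-1)\beta(i-1,j)=lm-2b(A)$. Thus $\delta(A)-b(A)$ depends only on $\lambda$, and (iv) follows.
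\end{proof}

\begin{remark}
{\rm The function $h$ is the height function of a configuration of the six-vertex model. The sum $\delta(A)$ is a form of the inversion number of an alternating sign matrix, \cite{MRR}.}
\end{remark}

The corners of the cell $(i,j)$ are the points $(i-1,j-1)$, $(i-1,j)$, $(i,j-1)$ and $(i,j)$. The cell is blocked if and only if $h(i,j-1)\neq h(i-1,j)$. Its entry is odd if and only if both pairs of opposite corners have equal heights.

Suppose now that all $\lambda_i\equiv m$ and all $\lambda'_j\equiv l$ modulo $2$. Then $h$ agrees on the boundary with $h_0$, where $h_0(i,j)\in\{0,1\}$ is the remainder of $i+j$ modulo $2$. We call a point {\it marked} if $h\neq h_0$ there. On each antidiagonal $h_0$ is constant. So an antidiagonal containing a marked point crosses at least two blocked cells. If it crosses exactly two, then its marked points are consecutive and have equal heights.

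\begin{corollary}\label{rectangle}
A Specht module labelled by a rectangle is indecomposable over every field.
\end{corollary}

\begin{proof}
We have $b(F_\lambda)=0$, so there is no non-zero endomorphism of positive degree. If a leading matrix has $b(A)=0$ then no point is marked. So all entries of $A$ are odd, and $A=F_\lambda$. Hence the degree zero part of $\End(\Sp(\lambda))$ is $K$, and the algebra is local.
\end{proof}

For the rest of the section we take $\lambda=((k+2u)^k,k^2)$ with $u\geq1$. Thus $l=k+2$, $m=k+2u$ and $b(F_\lambda)=2u$. We define
$$G_1=\{m-1,m\},\qquad G_i=\{m-i,m-i+2\}\quad(2\leq i\leq k).$$
Let ${\bf1}$ be the vector of $m$ ones, and let $e_1,\ldots,e_m$ be the unit vectors. We write $A^*$ for the matrix whose $i$th row, for $i\leq k$, is
$${\bf1}+2e_i-\sum_{j\in G_i}e_j,$$
and whose last two rows are the characteristic vectors of $\{2u\}\cup\{2u+2,\ldots,m\}$ and of $\{2u+1,\ldots,m\}$. Its marked points are
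\begin{equation}\label{marked}
(k+1,1),\ (k+1,3),\ \ldots,\ (k+1,2u-3)\quad\hbox{and}\quad(i,m-i),\ \ 1\leq i\leq k+1,
\end{equation}
and $b(A^*)=2u$.

\begin{lemma}\label{two}
The algebra $\End(\Sp(\lambda))$ is zero in positive degrees, and its degree zero part has dimension at most $2$.
\end{lemma}

\begin{proof}
Let $A$ be a leading matrix. It suffices to show that $b(A)\geq2u$, with equality only for $F_\lambda$ and $A^*$.

A marked point $(l-1,j)$ is adjacent to the boundary. So its height is $2$ if $h_0=0$ there, and $-1$ if $h_0=1$. In particular two such points are not adjacent, and each gives two even entries in the last row. That row has sum $k$, so it has at least $2u$ even entries. Hence there are at least $u$ marked points $(l-1,j)$. They lie on different antidiagonals, so $b(A)\geq2u$.

Suppose that $b(A)=2u$ and $A\neq F_\lambda$. The marked points then form $u$ strings, which start at points $(l-1,j)$ and run upwards along non-adjacent antidiagonals. The last row consists of $2u$ zeros and $k$ ones. An entry is even if and only if its cell has exactly one marked corner.

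Each string accounts for two even entries in row $l-1$. However, two are lost if a string of length at least $2$ starts at $(l-1,j)$ and another string starts at $(l-1,j+2)$. Since row $l-1$ also has at least $2u$ even entries, this does not happen.

If the first row were ${\bf1}$, then Proposition \ref{leading}(i) would give $R_i(j)\leq\min(j,\lambda_i)$. Summing over $i$ would force equality and so $A=F_\lambda$. As the first row is weakly decreasing with sum $m$, we must have $a_{1m}=0$. So $(1,m-1)$ is marked, and its string starts at $(l-1,2u-1)$. Therefore $a_{l,2u}=0$ and, by the previous paragraph, $a_{l,2u+1}=1$.

Now $a_{lj}=\lambda'_j-C_j(l-1)$ is weakly increasing for $j\leq k$, and also for $j>k$. If $2u<k$ it follows that the first $2u$ entries of the last row are $0$. If $2u\geq k$ it follows that its last $k$ entries are $1$. In both cases the last row is $(0^{2u},1^k)$. So the strings start in columns $1,3,\ldots,2u-1$, and all but the last have length $1$. Thus the marked points are those in (\ref{marked}), and $A\equiv A^*$ modulo $2$.

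Write $A=\bar A+2B$, where $\bar A$ has entries $0$ and $1$. The row and column sums show that $B$ is a $k\times k$ permutation matrix. For $i<k$, corresponding partial sums of rows $i$ and $i+1$ of $\bar A$ differ by at most $1$. So the condition $R_i(j)\geq R_{i+1}(j)$ forces $B$ to be the identity matrix, and $A=A^*$.
\end{proof}

\begin{lemma}\label{chartwo}
If $K$ has characteristic $2$ then $fg\neq0$, and its leading matrix is $A^*$.
\end{lemma}

\begin{proof}
Put $\phi=fg$, so that $\phi\theta_\lambda=\kappa\eta^*$. Lemma \ref{kappa}(i) holds over $\zed$, and $\A$ is now commutative. So $\phi_A=0$ unless the last two rows of $A$ are the characteristic vectors of sets $S_1,S_2$. In that case $\phi_A$ is the number, modulo $2$, of pairs of bijections $\sigma_1,\sigma_2$ from $\{1,\ldots,k\}$ to $S_1,S_2$ such that, for some $\pi\in\Sigma_k$,
$$\hbox{row }i\hbox{ of }A={\bf1}+2e_{\pi(i)}-e_{\sigma_1(i)}-e_{\sigma_2(i)}\qquad(1\leq i\leq k).$$
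If $\sigma_1(i)\neq\sigma_2(i)$ then these are the positions of the even entries in row $i$.

The sets $G_1,\ldots,G_i$ are the edges of a path on $\{m-i,\ldots,m\}$, with ends $m-i$ and $m-i+1$. For $A=A^*$ the pair $(\sigma_1,\sigma_2)$ must orient the path $G_1,\ldots,G_k$ from one prescribed end to the other. So $\phi_{A^*}=1$.

Suppose that $\phi_A\neq0$ and that $A$ agrees with $A^*$ in the first $i-1$ rows, where $i\leq k$. We claim that row $i$ of $A$ is lexicographically at most that of $A^*$. This is clear for $i=1$, so let $i\geq2$. We have $\pi(i)\geq i$. A number is a value of $\sigma_1$ or $\sigma_2$ at most twice in all. So $\sigma_1(i),\sigma_2(i)\leq m-i+2$.

If these two numbers are $m-i+1$ and $m-i+2$, then the first $i$ rows give a cycle. Exchanging $\sigma_1$ and $\sigma_2$ on $\{1,\ldots,i\}$ is then an involution without fixed points on the pairs counted, contrary to $\phi_A\neq0$. In every other case in which they are distinct, the smaller is at most $m-i$. So no partial sum of row $i$ exceeds that for $A^*$. If they are equal, then their value is at most $m-i$, and it is $\pi(i)$ since the entries are non-negative. In this case row $i$ is ${\bf1}$ and $i\leq m-i$, so the claim holds again.

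Finally, if the first $k$ rows agree, the column sums determine the last two rows up to order. The order in $A^*$ is the lexicographically larger one.
\end{proof}

\section{Decomposable Specht modules}

We can now give the main result.

\begin{theorem}\label{main}
Let $K$ be any field, $k\geq1$ and $u,v\geq0$. Put $\lambda=((k+2u)^k,k^{2v})$ and $\mu=((k+2u+2v)^k)$. There are homomorphisms $f:\Sp(\mu)\to\Sp(\lambda)$ and $g:\Sp(\lambda)\to\Sp(\mu)$ with
$$gf=\pm\prod_{i=1}^k\prod_{j=1}^v(u+i+j-1)\cdot\id.$$
If this product is non-zero in $K$ then
$$\Sp(\lambda)\cong\Sp(\mu)\oplus\ker g.$$
The summand $\Sp(\mu)$ is indecomposable, and $\ker g\neq0$ if $u,v\geq1$.
\end{theorem}

\begin{proof}
Over $\que$, Lemma \ref{kappa}(ii) and Proposition \ref{composite} give $gf\omega=\pm Cg\xi=\pm C\omega$. By Corollary \ref{onto} we get $gf=\pm C\cdot\id$. Both maps are defined over $\zed$, so this holds over $K$. The module $\Sp(\mu)$ is indecomposable by Corollary \ref{rectangle}.

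If $u,v\geq1$ then $\lambda$ has two removable nodes, both of residue $0$. So the residue sequence of some standard $\lambda$-tableau ends in $0,0$. No standard $\mu$-tableau has this property. Hence $\Sp(\lambda)\not\cong\Sp(\mu)$.
\end{proof}

In particular, for $u,v\geq1$ every thick hook labels a decomposable module in characteristic $0$. In characteristic $p\geq k+v$ this is so whenever $p$ divides $u$.

\begin{theorem}\label{second}
Let $k,u\geq1$ and $\lambda=((k+2u)^k,k^2)$.

(i) If $(u+1)(u+2)\cdots(u+k)\neq0$ in $K$, then $\Sp(\lambda)$ is the direct sum of exactly two indecomposable modules, one of which is $\Sp((k+2u+2)^k)$.

(ii) If $K$ has characteristic $2$ and $k\geq2$, then $\Sp(\lambda)$ is indecomposable.
\end{theorem}

\begin{proof}
By Lemma \ref{two}, the endomorphisms of negative degree span a nilpotent ideal of $\End(\Sp(\lambda))$, and the quotient $Q$ has dimension at most $2$. So there are at most two summands, and (i) follows from Theorem \ref{main}.

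In (ii) the product $C=(u+1)\cdots(u+k)$ is even, so $(fg)^2=0$. By Lemma \ref{chartwo} and Proposition \ref{leading}(iv), $fg$ has a non-zero component of degree $0$. Thus $Q$ contains a non-zero nilpotent element. Hence $Q$ is local, and so is $\End(\Sp(\lambda))$.
\end{proof}

\begin{example}
The module $\Sp(7^3,3^2)$ is the direct sum of $\Sp(9^3)$ and one further indecomposable module if the characteristic of $K$ is $0$ or at least $7$. It is indecomposable in characteristic $2$.
\end{example}

\section{Further Remarks}

\subsection{Hook partitions}

We may divide $g$ by the greatest common divisor of its coefficients. For $k=1$ this is $v!$, and the composite becomes $\pm\binom{u+v}{v}$. So $\Sp(2u+1,1^{2v})$ has a trivial summand whenever $\binom{u+v}{v}\neq0$ in $K$. In characteristic $2$ this is exactly Murphy's condition, \cite[Theorem 5.5]{Murphy}.

\subsection{Decomposable modules which are not semisimple}

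In characteristic $0$ the decompositions for $2$-separated partitions are decompositions into simple modules, \cite[Theorem A]{BBS}. Thick hooks behave differently.

\begin{corollary}
Assume that $K$ has characteristic $0$, $k\geq3$ and $u\geq2$. Then $\Sp((k+2u)^k,k^2)$ is decomposable but not semisimple.
\end{corollary}

\begin{proof}
By Theorem \ref{second} it suffices to show that $\ker g$ is not simple. Let $E$ denote the $0$-restriction functor. We have $E^3\Sp(\lambda)=0$ and $E^2\Sp(\mu)=0$. Also $E^2\Sp(\lambda)$ has a filtration by two copies of $\Sp(\nu)$, where
$$\nu=((k+2u)^{k-1},k+2u-1,k,k-1).$$
If $D$ is simple and $E^3D=0$, then $E^2D$ is zero or has composition length $2$, \cite{GV}. So if $\ker g$ is simple then so is $\Sp(\nu)$.

Both $\nu$ and $\nu'=((k+2)^{k-1},k+1,k^{2u-1},k-1)$ have repeated parts. By the main theorem of \cite{FL}, one of them, say $\tau$, must then have a unique index $a$ with $\tau_a-\tau_{a+1}\geq2$, and its smallest repeated positive part must be at least $a-1$. But $\nu$ has two such indices. For $\nu'$ we have $a=k+2u$, while the smallest repeated part is $k$. This is a contradiction.
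\end{proof}

\subsection{Remaining cases}

For $k\geq2$ and $u,v\geq2$ we have not shown that $\ker g$ is indecomposable, nor that $\Sp(\lambda)$ is indecomposable in characteristic $2$. We have also not shown that the condition in Theorem \ref{second}(i) is necessary in odd characteristic.

\end{document}
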